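# A short proof of Weaver's quantum Turán theorem, and the exact upper Turán number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weaver bounded the dimensions at which an operator system in $M_n(\mathbb C)$ must have a quantum clique or a quantum anticlique. We prove all four of his inequalities using only linear algebra and compactness. The main simplification concerns the bound $T^\uparrow(n,k)<16(k+1)^8n$: perturbing a compression of largest dimension gives $T^\uparrow(n,k)\le 2(k+1)n$ in a few lines. One further paragraph gives the exact value $T^\uparrow(n,k)=2(k-1)n-(k-1)^2+3$.

## 1. Introduction

Write $M_{n,m}$ for the complex $n\times m$ matrices, and $M_n=M_{n,n}$. An *operator system* is a linear subspace $\mathcal V\subseteq M_n$ that contains $I_n$ and is closed under adjoints. An orthogonal projection $P$ of rank $m$ is an *$m$-clique* for $\mathcal V$ if $\dim P\mathcal VP=m^2$, and an *$m$-anticlique* if $\dim P\mathcal VP=1$.

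Let $T^\uparrow(n,k)$ be the largest dimension of an operator system in $M_n$ with no $(k+1)$-clique. Let $T^\downarrow(n,k)$ be the smallest dimension of one with no $(k+1)$-anticlique. As is implicit in [9], we assume $n>k\ge1$, so that projections of rank $k+1$ exist.

**Theorem A (Weaver [9]).** *For $n>k\ge1$,*
$$\sqrt{\frac nk}<T^\downarrow(n,k)\le\Big\lceil\frac nk\Big\rceil
\qquad\text{and}\qquad
2(k-1)n-(k-1)^2+3\le T^\uparrow(n,k)<16(k+1)^8n .$$

### Previous proofs and results

Two of the four inequalities come from easy examples. The work lies in the two existence statements.

*Cliques.* Weaver proves the upper bound on $T^\uparrow$ by induction on $n$. To find an $m$-clique, he deletes any nonzero vector $v$ with $\dim\mathcal Vv<8m^8$. If there is none, he builds $m^4+m^3$ matrices in a staircase pattern and applies a technical lemma from his proof of the quantum Ramsey theorem [8, Lemma 4.4]. He also showed that $T^\uparrow(n,1)=3$ [8, Theorem 3.3]. I know of no other proof of the general upper bound, and no improvement of it.

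*Anticliques.* Weaver's lower bound on $T^\downarrow$ follows Knill, Laflamme and Viola [5]: compress $\mathcal V$ to diagonal matrices, then apply Tverberg's theorem. He conjectured that $T^\downarrow(n,k)=\lceil n/k\rceil$. Allen and Kornell [1] proved this for $n\le4k$, and Liu [6] proved it for $k=1$.

For general $m\ge 2$, Zhang [10] showed that an $m$-anticlique exists whenever $n\ge m\dim\mathcal V-1$. I know that preprint only through the account in [6]. Both Zhang and Liu minimize the squared traceless parts of the compressions and then sum second variations.

### What is new

Sections 2–4 prove Theorem A in full, without using any of the results above.

The main new ingredient is the clique argument of Section 2. It replaces the induction, the staircase construction and the Ramsey lemma by one observation: linear independence survives small perturbations. Perturbing an object of maximal rank is a classical device, as in Flanders's work on spaces of matrices of bounded rank [4].

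The anticlique bound in Section 3 is not new. It is slightly weaker than Zhang's, and it uses the same kind of objective function. We minimize over a sphere rather than over isometries, so that the descent follows an exact line segment. This needs no diagonal reduction, no Tverberg theorem and no second-variation formula. The descent step is modelled on Bárány's proof of the colourful Carathéodory theorem [2] and Sarkaria's proof of Tverberg's theorem [7]. The examples in Section 4 are Weaver's.

The clique argument also shows that Weaver's lower bound on $T^\uparrow$ is exact.

**Theorem B.** *For $n>k\ge1$, we have $T^\uparrow(n,k)=2(k-1)n-(k-1)^2+3$.*

Together, the two arguments sharpen the quantum Ramsey theorem.

**Theorem C.** *If $m,\ell\ge2$ and $n>(m^2-1)(m+\ell)$, then every operator system in $M_n$ has an $m$-clique or an $\ell$-anticlique.*

For $m=\ell=k$ this replaces the bound $8k^{11}$ of [8] by $2k^3$. That is the correct order, since the conclusion can fail for $n=(k^2-1)(k-1)$ [9]. Chen and Ye [3] obtained bounds of this order in a related problem about totally isotropic subspaces of bilinear maps.

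To my knowledge Theorems B and C are new. They are proved in Section 5, which is not needed for Theorem A.

### Conventions

The projections of rank $m$ are the matrices $P=XX^*$, where $X\in M_{n,m}$ is an *isometry*, meaning $X^*X=I_m$. The spaces $P\mathcal VP$ and $X^*\mathcal VX$ have the same dimension. Thus $P$ is a clique exactly when $X^*\mathcal VX=M_m$, and an anticlique exactly when $X^*\mathcal VX=\mathbb CI_m$.

We write $\mathcal V_h$ for the real space of Hermitian elements of $\mathcal V$. Since $\mathcal V=\mathcal V_h\oplus i\mathcal V_h$, we have $\dim_{\mathbb R}\mathcal V_h=\dim\mathcal V$.

## 2. Cliques

Let $\mathcal V\subseteq M_n$ be an operator system and let $m\le n$. Among all $X\in M_{n,m}$ of rank $m$, choose one for which
$$\mathcal W=X^*\mathcal VX$$
has the largest dimension. Replacing $X$ by $XG$, with $G$ invertible, does not change this dimension. So we may take $X$ to be an isometry.

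**Lemma 1.** *Let $Y\in M_{n,m}$ and $X_t=X+tY$. If $B_t\in X_t^*\mathcal VX_t$ for $t>0$, and $B_t\to B$ as $t\to0$, then $B\in\mathcal W$.*

*Proof.* Let $X^*A_1X,\dots,X^*A_rX$ be a basis of $\mathcal W$, with $A_i\in\mathcal V$. If $B\notin\mathcal W$, then these matrices together with $B$ are linearly independent. Independence is an open condition. So for small $t$ the matrix $X_t$ has rank $m$, and
$$X_t^*A_1X_t,\ \dots,\ X_t^*A_rX_t,\ B_t$$
are $r+1$ independent elements of $X_t^*\mathcal VX_t$. This contradicts the choice of $X$. ∎

**Proposition 2.** *If $\mathcal V$ has no $m$-clique, then the real-linear map $A\mapsto AX$ from $\mathcal V_h$ to $M_{n,m}$ is injective. In particular, $\dim\mathcal V\le2mn$.*

*Proof.* We have $\mathcal W\ne M_m$. The matrices $ww^*$ with $w\in\mathbb C^m$ span $M_m$, so we can fix $w$ with $ww^*\notin\mathcal W$.

Suppose $A\in\mathcal V_h$ and $AX=0$, so that also $X^*A=0$. For any $y\in\mathbb C^n$, take $Y=yw^*$. Then
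$$t^{-2}X_t^*AX_t=(y^*Ay)\,ww^* .$$
By Lemma 1 this matrix lies in $\mathcal W$, so $y^*Ay=0$. As $y$ is arbitrary, $A=0$. ∎

## 3. Anticliques

**Proposition 3.** *If $\mathcal V\subseteq M_n$ is an operator system of dimension $d$ and $n>md$, then $\mathcal V$ has an $m$-anticlique.*

*Proof.* Let $A_1,\dots,A_d$ be a basis of $\mathcal V$. For $X\in M_{n,m}$ put
$$\Phi(X)=\Big(X^*A_iX-\tfrac1m\operatorname{tr}(X^*A_iX)\,I_m\Big)_{i=1}^d ,$$
regarded as a vector in a real Euclidean space. Choose $X$ to minimize $\|\Phi(X)\|$ on the sphere $\operatorname{tr}X^*X=1$.

Since $n>md$, some unit vector $y$ is orthogonal to all $md$ columns of $A_1X,\dots,A_dX$. Then $y^*AX=0$ for all $A\in\mathcal V$. Since $\mathcal V$ is closed under adjoints, also $X^*Ay=0$ for all $A\in\mathcal V$.

Let $Y_j\in M_{n,m}$ have $y$ as its $j$th column and zeros elsewhere. The matrix $\sum_jY_j^*AY_j=(y^*Ay)I_m$ is scalar, so $\sum_j\Phi(Y_j)=0$. Hence some $Y=Y_j$ satisfies $\langle\Phi(X),\Phi(Y)\rangle\le0$.

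For $0<t<1$, let $Z=\sqrt{1-t}\,X+\sqrt t\,Y$. The cross terms vanish, so
$$Z^*AZ=(1-t)X^*AX+t\,Y^*AY\qquad(A\in\mathcal V).$$
Taking $A=I_n$ shows that $Z$ lies on the sphere. Also $\Phi(Z)=(1-t)\Phi(X)+t\Phi(Y)$, and therefore
$$\|\Phi(X)\|^2\le\|\Phi(Z)\|^2\le(1-t)^2\|\Phi(X)\|^2+t^2\|\Phi(Y)\|^2 .$$
For small $t$ this is impossible unless $\Phi(X)=0$.

Thus $X^*AX$ is scalar for every $A\in\mathcal V$. In particular $X^*X=I_m/m$, so $\sqrt m\,X$ is an isometry, and it gives an $m$-anticlique. ∎

## 4. Proof of Theorem A

**Upper bound on $T^\uparrow$.** Proposition 2 gives $T^\uparrow(n,k)\le2(k+1)n<16(k+1)^8n$.

**Lower bound on $T^\downarrow$.** Suppose $\mathcal V$ has dimension $d$ and no $(k+1)$-anticlique. Then $\mathcal V\neq\mathbb CI_n$, so $d\ge2$. Proposition 3 gives
$$n\le(k+1)d\le2kd\le kd^2 .$$

It remains to exclude $n=kd^2$, which would force $k=1$, $d=2$ and $n=4$. In that case $\mathcal V=\operatorname{span}(I_4,A)$ with $A$ Hermitian. Take orthonormal eigenvectors $u_1,u_2,u_3$ of $A$ with eigenvalues $a_1\le a_2\le a_3$, and write $a_2=(1-s)a_1+sa_3$ with $0\le s\le1$. The isometry with columns $u_2$ and $\sqrt{1-s}\,u_1+\sqrt s\,u_3$ compresses $A$ to $a_2I_2$. This gives a $2$-anticlique, a contradiction. Hence $d>\sqrt{n/k}$.

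**Upper bound on $T^\downarrow$.** Write $I_n=P_1+\dots+P_r$, where $r=\lceil n/k\rceil$ and the $P_i$ are diagonal projections of rank at most $k$. Their span is an operator system of dimension at most $r$.

Suppose $P$ is a $(k+1)$-anticlique for it. Each $PP_iP$ is a multiple of $P$ and has rank at most $k$, so it is zero. Summing over $i$ gives $P=0$, a contradiction.

**Lower bound on $T^\uparrow$.** Let $q=n-k+1\ge2$, and fix any three-dimensional operator system $\mathcal S\subseteq M_q$. Let $\mathcal V$ consist of all matrices in $M_n$ whose upper left $q\times q$ corner lies in $\mathcal S$. This is an operator system of dimension
$$n^2-q^2+3=2(k-1)n-(k-1)^2+3 .$$

Suppose $P$ is a $(k+1)$-clique, so that $P\mathcal VP=PM_nP$. The range of $P$ meets $\mathbb C^q\oplus0$ in dimension at least $(k+1)+q-n=2$. Let $P_0$ be the projection onto a two-dimensional subspace of this intersection. Since $P_0\le P$, the space $P_0\mathcal VP_0=P_0M_nP_0$ has dimension $4$. But it is also a compression of $\mathcal S$, so it has dimension at most $3$, a contradiction. ∎

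## 5. Two sharper consequences

Let $2\le m\le n$, and suppose $\mathcal V\subseteq M_n$ has no $m$-clique. Take $X$, $\mathcal W$ and $w$ as in Section 2, and put
$$r=\dim\mathcal W\le m^2-1,\qquad \mathcal K=\{A\in\mathcal V_h:X^*AX=0\}.$$
The map $A\mapsto X^*AX$ sends $\mathcal V_h$ onto $\mathcal W_h$, so $\dim\mathcal V=r+\dim_{\mathbb R}\mathcal K$. Lemma 1, applied to $B_t=t^{-1}X_t^*AX_t$, gives
$$Y^*AX+X^*AY\in\mathcal W\qquad(A\in\mathcal K,\ Y\in M_{n,m}).\tag{1}$$

*Proof of Theorem B.* Since $\mathcal W$ is a proper subspace of $M_m$ closed under adjoints, there is a Hermitian $C\neq0$ with $\operatorname{tr}(CB)=0$ for all $B\in\mathcal W$. As $I_m\in\mathcal W$, we have $\operatorname{tr}C=0$. Hence $\operatorname{rank}C\ge2$.

Let $A\in\mathcal K$ and take $Y=AXC$ in (1). Then
$$0=\operatorname{tr}\big(C(Y^*AX+X^*AY)\big)=2\operatorname{tr}Y^*Y,$$
so $AXC=0$. Thus $AX$ vanishes on the range of $C$. It also takes values in $\ker X^*$, which has dimension $n-m$. The matrices with these two properties form a space of real dimension at most $2(m-2)(n-m)$.

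By Proposition 2 the map $A\mapsto AX$ is injective on $\mathcal K$, so
$$\dim\mathcal V\le m^2-1+2(m-2)(n-m).$$
For $m=k+1$ the right side equals $2(k-1)n-(k-1)^2+3$. The last example of Section 4 attains this value. ∎

*Proof of Theorem C.* Suppose there is no $m$-clique, and keep the notation above. Write $\mathcal V_h=\mathcal K\oplus\mathcal L$, where $\dim_{\mathbb R}\mathcal L=r$. Put
$$F=\{y\in\mathbb C^n:X^*Ly=0\text{ for all }L\in\mathcal L\}.$$
Then $\dim F\ge n-rm>r\ell$.

Let $A\in\mathcal K$, $y\in F$ and $Y=yw^*$. By (1) there is $L\in\mathcal L$ with $X^*LX=Y^*AX+X^*AY$. Since $X^*LY=0=Y^*LX$,
$$t^{-2}X_t^*(A-tL)X_t=Y^*AY-t\,Y^*LY\ \longrightarrow\ (y^*Ay)\,ww^*\qquad(t\to0).$$
As $ww^*\notin\mathcal W$, Lemma 1 gives $y^*Ay=0$.

So every element of $\mathcal K$ compresses to zero on $F$, and the compression of $\mathcal V$ to $F$ has dimension at most $r$. By Proposition 3 this compression has an $\ell$-anticlique, which is also an $\ell$-anticlique for $\mathcal V$. ∎

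## References

1. A. Allen and A. Kornell, *The quantum Ramsey numbers $QR(2,k)$*, Linear Multilinear Algebra 73 (2025), 3959–3964. arXiv:2507.04128.
2. I. Bárány, *A generalization of Carathéodory's theorem*, Discrete Math. 40 (1982), 141–152.
3. Q. Chen and K. Ye, *Isotropy and completeness indices of multilinear maps*, arXiv:2510.27387.
4. H. Flanders, *On spaces of linear transformations with bounded rank*, J. London Math. Soc. 37 (1962), 10–16.
5. E. Knill, R. Laflamme and L. Viola, *Theory of quantum error correction for general noise*, Phys. Rev. Lett. 84 (2000), 2525–2528.
6. B. Liu, *Rank-two scalar compressions and the dimension threshold for a correctable qubit*, arXiv:2612.14414.
7. K. S. Sarkaria, *Tverberg's theorem via number fields*, Israel J. Math. 79 (1992), 317–320.
8. N. Weaver, *A "quantum" Ramsey theorem for operator systems*, Proc. Amer. Math. Soc. 145 (2017), 4595–4605. arXiv:1601.01259.
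9. N. Weaver, *The "quantum" Turán problem for operator systems*, Pacific J. Math. 301 (2019), 335–349. arXiv:1802.07394.
10. Y. Zhang, *Scalar compressions and asymptotically optimal tough error models*, preprint, version 2.0, 16 November 2026.
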